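\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}
\title{Exact efficiency of multiphoton state tomography in lossy fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the average fidelity of pure-state tomography depends on the fiber length when many photons are measured with local symmetric informationally complete POVMs. The state is encoded on $N$ photons of dimension $d$, each transmitted with probability $\eta<1$, and incomplete coincidences are kept. Above a critical transmittance $\eta_c$, equal to $0.2335$ for qubits, the best fidelity obtainable from $n$ copies tends to $\max\{0,1-n_0/n\}$ as $N$ grows, where $n_0=[d^2/(1+(d-1)\eta)]^N$. A spectral estimator attains this curve. At fidelity $F$, no adaptive or entangled single-copy measurement can save more than a fraction $1-F$ of the copies. Below $\eta_c$, the required number of copies is $[d\,((d+1)/\eta)^{x_c}]^{N+o(N)}$, with $x_c=0.1893$ for qubits, and this rate is optimal among adaptive separable measurements. Both rates are exponentially smaller than the $(d/\eta)^N$ copies needed by any scheme based on full coincidences.
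\end{abstract}
\maketitle

\section{Introduction}

Quantum key distribution and other network protocols deliver entangled photons to distant parties through optical fibers \cite{Pirandola}. A fiber of length $L$ transmits a photon with probability $\eta=e^{-\Lambda L}$, where $\Lambda=\alpha\ln10/10$ for an attenuation coefficient $\alpha$ in dB/km. If $N$ photons travel in separate fibers, all of them arrive with probability $\eta^N$. Attenuation therefore limits the distance at which a multiphoton source can be characterized by quantum state tomography (QST).

Czerwinski and Szlachetka \cite{CS} studied this limit for one and two qubits or qutrits. They simulated symmetric informationally complete POVMs (SIC-POVMs), reconstructed two-photon states from coincidences, and plotted the average fidelity against $L$. Their curves are numerical and concern one estimator, so they leave the best attainable fidelity open.

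Events with missing photons are known to be useful \cite{WL,Bogdanov}. The closest work is that of Bogdanov \emph{et al.} \cite{Bogdanov}. For $N$ qubits, they showed that keeping such events raises the normalized trace of the information matrix from $\eta^N$ to $[(1+\eta)/2]^N$, and they confirmed a gain numerically for three photons. A trace, however, gives no guarantee of reconstruction. Without loss, Grewal \emph{et al.} \cite{Grewal} recently improved on Ref.~\cite{Guta} and learned any pure $N$-qubit state to infidelity $\epsilon$ from $\widetilde O(2^N/\epsilon)$ copies with Pauli measurements. Applied to full coincidences, their method uses $\widetilde O((2/\eta)^N/\epsilon)$ emitted copies. Other recent studies concern structured states under global depolarizing noise \cite{Qin}, the distinguishability of noisy random states \cite{Liu}, and local certification of typical states \cite{CaoBai}.

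Here we find the fidelity curve itself in the limit of many photons. For short fibers, we prove an exact formula with a sharp threshold (Theorem~\ref{thm:curve}). For every fiber length, we find the exact exponential growth rate of the necessary number of copies (Theorem~\ref{thm:rate}). The rate suggested by the information trace of Ref.~\cite{Bogdanov} turns out to be attainable precisely up to a critical length. Beyond that length the true cost is exponentially larger, although it remains exponentially below the cost of using full coincidences. To our knowledge, both theorems are new. They concern the average over Haar-random pure states and detectors without dark counts.

In what follows, $\psi$ abbreviates $\ket\psi\!\bra\psi$, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Limits are taken as $N\to\infty$ with $d$ and $\eta$ fixed. The letters $c,C$ denote positive constants independent of $N$.

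Section~\ref{sec:model} sets up the model and gives a bound valid for any number of photons. Section~\ref{sec:methods} constructs and analyzes the estimator. The exact curve is derived in Sec.~\ref{sec:short}, and fibers of arbitrary length are treated in Sec.~\ref{sec:long}. The last section lists open problems, and the Appendix proves one lemma.

\section{Theoretical model of multiphoton transmission}\label{sec:model}

\subsection{Photon loss and measurement schemes}

A source emits $n$ copies of a Haar-random pure state $\psi$ on $(\mathbb C^d)^{\otimes N}$, whose dimension is $D=d^N$. Each photon arrives independently with probability $\eta\in(0,1)$. For every copy, the receivers learn the set $S$ of photons that arrived and measure the reduced state on $S$.

A \emph{single-copy scheme} applies to each copy an arbitrary finite-outcome POVM, which may depend on $S$ and on all earlier outcomes. The scheme is \emph{separable} if its effects are sums of positive product operators. This includes local measurements with classical communication. The figure of merit is
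\begin{equation}
F_{av}=\E\,|\braket{\hat\psi|\psi}|^2 ,
\end{equation}
where $\hat\psi$ is the estimate. Mixed estimates bring no advantage because the fidelity with $\psi$ is linear in the estimate.

In the \emph{SIC scheme}, every arriving photon is measured with a fixed SIC-POVM $\{\pi/d\}$ \cite{Renes}. We use only the 2-design property of the projectors $\pi$, so any finite 2-design can replace them. We write $F_{\rm SIC}(n)$ for the average fidelity of the best estimator based on these data. It is nondecreasing in $n$.

\subsection{Statistics of incomplete coincidences}

Let an outcome $y$ consist of a set $S$ and rank-one projectors $\pi_i$, $i\in S$. Let $q(y)$ be its probability for the maximally mixed input. For an input $\rho$, the probability is $q(y)\ell_\rho(y)$, where
\begin{equation}\label{eq:A}
\ell_\rho(y)=\tr\,\rho A_y,\qquad
A_y=\bigotimes_{i\in S}d\pi_i=\sum_{T\subseteq S}a_T,\qquad
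a_T=\bigotimes_{i\in T}(d\pi_i-\I).
\end{equation}
Identities on the other photons are implicit. The operators $a_T$ are mutually orthogonal, with $\|a_T\|=(d-1)^{|T|}$ and $\|a_T\|_2^2=D(d-1)^{|T|}$. Hence $\|A_y\|_2^2=Dd^{|S|}$.

We expand operators in the $D^2$ tensor products of Weyl (generalized Pauli) unitaries, denoted by $P$ and $Q$. The weight $|P|$ is the number of nonidentity factors, and there are $m_k=\binom Nk(d^2-1)^k$ operators of weight $k$. For a uniformly chosen SIC projector, $a=d\pi-\I$ satisfies $\E a=0$, $\E a^2=(d-1)\I$, and $\E[a\,\tr(aX)]=dX/(d+1)$ for traceless $X$. Averaging over $q$ at fixed $S\supseteq T\cup T'$ therefore gives
\begin{equation}\label{eq:moments}
\E\,a_Ta_{T'}=\delta_{TT'}(d-1)^{|T|}\I,\qquad
\E\,a_T\tr(a_{T'}X)=\frac{\delta_{TT'}}{(d+1)^{|T|}}\sum_{\mathrm{supp}\,P=T}\tr(P^\dagger X)P .
\end{equation}
Since $S\supseteq T$ with probability $\eta^{|T|}$, the SIC scheme obeys
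\begin{equation}\label{eq:chi}
\E_q(\ell_\rho-1)^2=\sum_{P\ne\I}w^{|P|}\,|\tr P^\dagger\rho|^2,\qquad w=\frac{\eta}{d+1}.
\end{equation}
We define
\begin{equation}
\kappa=\sum_Pw^{|P|}=[1+(d-1)\eta]^N,\qquad n_0=\frac{D^2}{\kappa}.
\end{equation}

To see which weights matter, put
\begin{equation}
h(x)=-x\ln x-(1-x)\ln(1-x)+x\ln(d^2-1),\qquad \varphi(x)=h(x)+x\ln w .
\end{equation}
We have $m_kw^k\le e^{N\varphi(k/N)}$. Also, $h$ increases on $[0,1-d^{-2}]$, and $\sum_{k\le xN}m_k\le e^{Nh(x)}$ on that interval. The concave function $\varphi$ attains its maximum $\ln[1+(d-1)\eta]$ at
\begin{equation}
x_\eta=\frac{(d-1)\eta}{1+(d-1)\eta}<1-\frac1d .
\end{equation}
Most of the signal is thus carried by about $e^{Nh(x_\eta)}$ observables, while the state has about $2D$ real parameters. The two numbers are comparable at the critical point defined by
\begin{equation}\label{eq:crit}
h(x_c)=\ln d,\quad 0<x_c<1-\frac1d,\qquad \eta_c=\frac{x_c}{(d-1)(1-x_c)} .
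\end{equation}
The root exists because $h(1-1/d)=\ln d+(1-1/d)\ln(d+1)$. Moreover, $\eta>\eta_c$ is equivalent to $x_\eta>x_c$. For qubits, $x_c\approx0.1893$ and $\eta_c\approx0.2335$. For qutrits, $x_c\approx0.255$ and $\eta_c\approx0.171$. The same parameter count appears in the work of Linden and Wootters on determining a pure state from its exact marginals \cite{LW}.

We will use two standard properties of a Haar-random state. For $P\ne\I$ and for traceless Hermitian $X$,
\begin{equation}\label{eq:haar}
\E|\tr P\psi|^2=\frac1{D+1},\qquad
\Pr\big[\,|\tr X\psi|>u\|X\|_2/D\,\big]\le3e^{-u/2}.
\end{equation}
To check the second, write $\ket\psi=g/\|g\|$ with $g$ a standard complex Gaussian vector. The variable $\|g\|^2$ has mean $D$ and is independent of $\psi$. Jensen's inequality then gives $\E e^{tD\tr X\psi}\le\E e^{tg^\dagger Xg}\le e^{1/4}$ for $t=\pm1/(2\|X\|_2)$, and Markov's inequality finishes the argument.

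\subsection{Fidelity bound for any number of photons}

Our benchmark combines the van Trees method \cite{GL} with a trace bound of Gill--Massar type \cite{GM}. For qubits, the trace that appears is the one computed in Ref.~\cite{Bogdanov}.

\begin{theorem}\label{thm:bound}
Let the transmittances be $\eta_1,\dots,\eta_N$, and put $\kappa=\prod_i[1+(d-1)\eta_i]$. Every single-copy scheme satisfies
\begin{equation}\label{eq:vt}
(DF_{av}-1)^2\le n(\kappa-1)\,F_{av}(1-F_{av}).
\end{equation}
If only full coincidences are used, $\kappa-1$ can be replaced by $(D-1)\prod_i\eta_i$.
\end{theorem}

\begin{proof}
For a fixed estimate, the function $f(\psi)=|\braket{\hat\psi|\psi}|^2$ on the unit sphere satisfies $\Delta f=-4(Df-1)$ and $\|\nabla f\|^2=4f(1-f)$. Let $p_\psi$ be the probability of the whole measurement record. Integrating by parts and summing over records gives
\begin{equation}\label{eq:parts}
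4(DF_{av}-1)=\E\,[\nabla\ln p_\psi\cdot\nabla f].
\end{equation}
If $M_t$ is the effect observed on copy $t$, then $\nabla\ln p_\psi=\sum_ts_t$ with $s_t=2(M_t\ket\psi/\tr M_t\psi-\ket\psi)$. Given $\psi$ and the past, $s_t$ has mean zero, and
\begin{equation}
\tfrac14\E\|s_t\|^2=\sum_{M:\,\tr M\psi>0}\frac{\tr M^2\psi}{\tr M\psi}-1\le\sum_M\|M\|-1 .
\end{equation}
Each effect has the form $\Pr(S)\,M'\otimes\I$, where the operators $M'$ form a POVM on $S$. Therefore $\sum_M\|M\|\le\sum_S\Pr(S)d^{|S|}=\kappa$, and $\E\|\nabla\ln p_\psi\|^2\le4n(\kappa-1)$. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{eq:parts}), together with $\E f(1-f)\le F_{av}(1-F_{av})$, proves Eq.~(\ref{eq:vt}). If incomplete events are discarded, they merge into one effect proportional to $\I$, and $\sum_M\|M\|\le1+(D-1)\prod_i\eta_i$.
\end{proof}

This bound applies directly to the systems of Ref.~\cite{CS}. For one qubit, it reads $F_{av}\le\frac12+\frac12\sqrt{n\eta/(n\eta+4)}$. For equal fibers and large $N$, a fixed fidelity $F\in(0,1)$ requires
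\begin{equation}\label{eq:needed}
n\ge(1-o(1))\frac{F}{1-F}\times
\begin{cases}n_0&\text{for any single-copy scheme},\\ (d/\eta)^N&\text{with full coincidences only}.\end{cases}
\end{equation}

\section{Methods of state estimation}\label{sec:methods}

\subsection{Spectral estimator}

The estimator keeps the correlations of order close to $xN$, where $x\in(x_c,1-1/d)$ is a fixed parameter. Put
\begin{equation}
w_x=\frac{x}{(d^2-1)(1-x)},\qquad b_k=\Big(\frac{w_x}{w}\Big)^k,\qquad \zeta=\frac{(1-x)(1-\eta)}2 .
\end{equation}
For a small fixed $\gamma>0$, let $\mathcal W=\{k:|k-xN|\le\gamma N\}$. To each SIC outcome we assign the Hermitian matrix
\begin{equation}\label{eq:B}
B_y=\mathbf 1\{|S|\le(1-\zeta)N\}\sum_{T\subseteq S,\ |T|\in\mathcal W}b_{|T|}\,a_T .
\end{equation}
The estimate $\hat\psi$ is a leading eigenvector of $Y=\sum_{t=1}^nB_{y_t}$. It can be computed in time polynomial in $n$ and $D$.

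The window removes the low-order correlations, which are measured accurately but are too few to identify the state. The indicator removes rare events whose matrices have a large norm. In particular, the estimator uses no full coincidences.

\subsection{Structure of the signal}

For $k\in\mathcal W$, let $\omega_k$ be the probability that $|S|\le(1-\zeta)N$, given that $S$ contains a specified set of size $k$. Put $\omega_k=0$ for $k\notin\mathcal W$. Define
\begin{equation}
\kappa_x=(1-x)^{-N},\qquad \beta_P=\frac{w_x^{|P|}}{\kappa_x},\qquad \mu_P=\omega_{|P|}\beta_P .
\end{equation}
The probability distribution $\beta$ is a product over photons, with each factor of $P$ different from $\I$ with probability $x$.

Take $\gamma<\min\{x,(1-x)/4\}$. For $k\in\mathcal W$, the conditional number of lost photons is binomial with mean at least $3\zeta N/2$. Hoeffding's inequality, applied to this number and to $|P|$, bounds the mass removed from $\beta$. Also, $(1-x)w_x^x=e^{-h(x)}$ and $h(x)>\ln d$. For sufficiently small $\gamma$ we obtain
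\begin{equation}\label{eq:mu}
\mu_\I=0,\qquad \sum_P|\mu_P-\beta_P|\le e^{-cN},\qquad
D\max_P\mu_P\le De^{-Nh(x)+O(\gamma N)}\le e^{-cN}.
\end{equation}
Constants in $O(\gamma N)$ depend on $d,\eta,x$ but not on $\gamma$.

Equation~(\ref{eq:moments}) gives the moments of $B_y$. With $\E_\psi$ denoting the average over outcomes for the input $\psi$,
\begin{align}
\E_\psi B&=\frac{\kappa_x}{D}H_\psi,& H_\psi&=D\sum_P\mu_P\tr(P^\dagger\psi)P,\label{eq:mean}\\
\E_qB^2&=V\,\I,& V&=\kappa_x\sum_P\mu_Pb_{|P|},\label{eq:var}\\
\E_q|\tr BX|^2&=\kappa_x\sum_P\mu_Pb_{|P|}|\tr P^\dagger X|^2 .&&\label{eq:cov}
\end{align}
The natural scale for the number of copies is $n_x=D^2V/\kappa_x^2$. On the window, $b_k=(w_x/w)^{xN}e^{O(\gamma N)}$, so
\begin{equation}\label{eq:nx}
n_x=D^2e^{-N\varphi(x)+O(\gamma N)} .
\end{equation}
In particular, $n_x\to\infty$ for small $\gamma$. If $\eta>\eta_c$, we may choose $x=x_\eta$. Then $w_x=w$, $b_k=1$, $\kappa_x=\kappa$, and $n_x=(1+o(1))n_0$.

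The signal $H_\psi$ is not close to a rank-one matrix. It contains $\psi$ together with weaker copies of $\psi$ altered by local errors. Put
\begin{equation}
\theta=1-\frac{xd^2}{d^2-1}\in(0,1),\qquad
K_\psi=\sum_{|Q|\le\sqrt N}\theta^{|Q|}Q\psi Q^\dagger .
\end{equation}
Clearly $K_\psi\ge\psi$, and the rank of $K_\psi$ is at most $m_*=\sum_{k\le\sqrt N}m_k=e^{o(N)}$.

\begin{lemma}\label{lem:signal}
We have $\E\|H_\psi-K_\psi\|\to0$. Moreover, with probability tending to one, $\lmax(K_\psi-s\psi)\le1-s+o(1)$ for all $0\le s\le1-\theta$.
\end{lemma}

The proof is given in the Appendix.

\subsection{Fidelity of the estimator}

We rely on the following result from random matrix theory. Let $W$ be a sum of independent centered Hermitian $D\times D$ matrices, each of norm at most $R$. Put $\sigma^2=\|\E W^2\|$ and $v^2=\sup_{\|X\|_2=1}\E|\tr XW|^2$. For a deterministic Hermitian $M$, let
\begin{equation}\label{eq:lehner}
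\mathcal L(M)=\inf_{Z>0}\lmax\big(M+Z^{-1}+\E[WZW]\big).
\end{equation}
Then, with probability at least $1-2/D$ and a universal constant $C$,
\begin{equation}\label{eq:free}
|\lmax(M+W)-\mathcal L(M)|\le C\big[\sqrt{v\sigma}\,(\ln D)^{3/4}+v(\ln D)^{1/2}+R^{1/3}\sigma^{2/3}(\ln D)^{2/3}+R\ln D\big].
\end{equation}
This combines Theorem~2.6 of Ref.~\cite{BvH}, Theorem~2.2 of Ref.~\cite{BCSvH}, and Lehner's formula \cite{Lehner} as stated in Eq.~(1.6) of Ref.~\cite{BCSvH}.

\begin{proposition}\label{prop:spectral}
Fix $x\in(x_c,1-1/d)$ and a sufficiently small $\gamma$. If $n/n_x\to\lambda\in(1,\infty)$, the spectral estimator satisfies $\liminf F_{av}\ge1-1/\lambda$.
\end{proposition}

\begin{proof}
There are $e^{O(N)}$ SIC outcomes. Apply Eq.~(\ref{eq:haar}) to $A_y-\I$ with $u=N^2$ and take a union bound. With probability tending to one,
\begin{equation}\label{eq:flat}
|\ell_\psi(y)-1|\le N^2D^{-\zeta/2}=o(1)\qquad\text{whenever }|S|\le(1-\zeta)N .
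\end{equation}
Together with Lemma~\ref{lem:signal}, this gives a set of states, of probability tending to one, on which Eq.~(\ref{eq:flat}) and the eigenvalue bound hold and $\|H_\psi-K_\psi\|=o(1)$ uniformly. Fix $\psi$ in this set.

By Eq.~(\ref{eq:mean}), we can write
\begin{equation}
\frac{Y}{\sqrt{nV}}=\tau H_\psi+W,\qquad \tau=\sqrt{n/n_x}\to\sqrt\lambda,
\end{equation}
where $W$ is a sum of $n$ independent centered matrices. We check its three parameters.

First, $\E W^2=V^{-1}\E_q[\ell_\psi B^2]-H_\psi^2/n_x$. Equations~(\ref{eq:var}) and (\ref{eq:flat}) give $\|\E W^2-\I\|=o(1)$. Second, Eqs.~(\ref{eq:mu}), (\ref{eq:cov}), (\ref{eq:flat}) and the identity $\sum_P|\tr P^\dagger X|^2=D\|X\|_2^2$ give
\begin{equation}
v^2\le\frac{2D\kappa_x}{V}\max_P\mu_Pb_{|P|}\le De^{-Nh(x)+O(\gamma N)} .
\end{equation}
Third, $\|B_y\|\le D^{1-\zeta}\max_{k\in\mathcal W}b_k$ and $\sqrt{nV}=\tau DV/\kappa_x$, so $R\le D^{-\zeta}e^{O(\gamma N)}$. For small $\gamma$, both $v$ and $R$ are exponentially small. The right-hand side of Eq.~(\ref{eq:free}) therefore tends to zero.

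We now estimate $\mathcal L$. Let $Z>0$ have smallest eigenvalue $z$, so that $\E[WZW]\ge(1-o(1))z\I$. If $z\ge1/\tau$, evaluate the matrix in Eq.~(\ref{eq:lehner}) on $\ket\psi$ and use $K_\psi\ge\psi$. If $z<1/\tau$, evaluate it on the corresponding eigenvector of $Z$. Here we use $K_\psi\ge0$ and the fact that $1/z+(1-o(1))z$ decreases for $z\le1/\tau$. In both cases,
\begin{equation}\label{eq:lower}
\mathcal L(\tau K_\psi)\ge\tau+1/\tau-o(1).
\end{equation}

Next, fix $s\in(0,1-\theta)$ with $(1-s)\sqrt\lambda>1$, and put $\tau'=(1-s)\tau$. Let $\Pi$ project onto the range of $M=\tau(K_\psi-s\psi)$, and choose $Z=(\I-\Pi)/\tau'+N\Pi$. Lemma~\ref{lem:signal} gives $M+Z^{-1}\le(\tau'+o(1))\I$. Since $\Pi$ has rank at most $m_*$,
\begin{equation}
\E[WZW]\le\E W^2/\tau'+Nm_*v^2\,\I\le(1/\tau'+o(1))\I .
\end{equation}
Consequently,
\begin{equation}\label{eq:upper}
\mathcal L(\tau(K_\psi-s\psi))\le\tau'+1/\tau'+o(1).
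\end{equation}

Finally, put $X=\tau H_\psi+W$ and $f=|\braket{\hat\psi|\psi}|^2$. Evaluating $X-\tau s\psi$ on $\ket{\hat\psi}$ shows that $\lmax(X-\tau s\psi)\ge\lmax(X)-\tau sf$. By Eqs.~(\ref{eq:free}), (\ref{eq:lower}) and (\ref{eq:upper}), with probability tending to one,
\begin{equation}
f\ge\frac{\tau+1/\tau-\tau'-1/\tau'}{\tau-\tau'}-o(1)=1-\frac1{(1-s)\lambda}-o(1).
\end{equation}
Taking the average and then letting $s\to0$ completes the proof.
\end{proof}

The last steps adapt the treatment of isotropic spiked models in Ref.~\cite{BCSvH}. The filter (\ref{eq:B}) and Lemma~\ref{lem:signal} are what make that theory applicable to lossy SIC data.

\subsection{Fidelity and mutual information}

For the converse results we need a standard rate--distortion bound. Let $I$ be the mutual information, in nats, between $\psi$ and the measurement record. Then
\begin{equation}\label{eq:rd}
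(D-2)\ln\frac1{1-F_{av}}\le I+\ln(D-1).
\end{equation}
Indeed, if $\hat\psi$ is independent of $\psi$, the overlap $f$ has density $(D-1)(1-f)^{D-2}$, so the mean of $(1-f)^{-(D-2)}$ is $D-1$. The Donsker--Varadhan inequality gives $-(D-2)\E\ln(1-f)\le I+\ln(D-1)$ under the true joint distribution. Jensen's inequality then yields Eq.~(\ref{eq:rd}).

\section{Tomography with short fibers}\label{sec:short}

For $\eta>\eta_c$, the spectral estimator extracts all the fidelity that the SIC data allow. At $\alpha=0.2$ dB/km, this range corresponds to arms shorter than about $31.6$ km for qubits and $38$ km for qutrits.

\begin{theorem}\label{thm:curve}
Let $\eta_c<\eta<1$ and $n/n_0\to\lambda\in(0,\infty)$, where $n_0=[d^2/(1+(d-1)\eta)]^N$. Then
\begin{equation}\label{eq:curve}
F_{\rm SIC}(n)\longrightarrow f_0(\lambda):=\max\{0,\,1-1/\lambda\}.
\end{equation}
The spectral estimator with $x=x_\eta$ attains this limit.
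\end{theorem}

\begin{proof}
Proposition~\ref{prop:spectral} gives the lower bound. For the upper bound we use an area argument, an idea known from Gaussian rank-one estimation \cite{DM}. It shows that a higher fidelity at one value of $\lambda$ would leave too little total information to explain the fidelity reached at large $\lambda$.

Let $I_t$ be the mutual information after $t$ copies, let $\bar\rho_t$ be the posterior mean of $\psi$, and put $F_t=F_{\rm SIC}(t)$. Since $F_t=\E\lmax(\bar\rho_t)$,
\begin{equation}\label{eq:purity}
\E\,\tr\,\psi\bar\rho_t=\E\,\tr\,\bar\rho_t^2\ge F_t^2 .
\end{equation}
With $\xi(u)=u\ln u-u+1$, the information gained from the next copy is
\begin{equation}
I_{t+1}-I_t=\E\,\E_q\big[\xi(\ell_\psi)-\xi(\ell_{\bar\rho_t})\big].
\end{equation}
For all $u\ge0$ we have $|\xi(u)-(u-1)^2/2|\le|u-1|^3/2$. Because $\ell_{\bar\rho_t}$ is a conditional expectation of $\ell_\psi$, Jensen's inequality and Eq.~(\ref{eq:haar}) bound both cubic remainders:
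\begin{equation}
\E\,\E_q|\ell_{\bar\rho_t}-1|^3\le\E\,\E_q|\ell_\psi-1|^3
\le C\sum_S\Pr(S)\Big(\frac{d^{|S|}}D\Big)^{3/2}=C\big[\eta+(1-\eta)d^{-3/2}\big]^N .
\end{equation}
This is $o(\kappa/D)$, since $\kappa/D=[\eta+(1-\eta)/d]^N$ and $\eta<1$.

Equations~(\ref{eq:chi}) and (\ref{eq:haar}) give $\E\,\E_q(\ell_\psi-1)^2\le\kappa/D$. For the other quadratic term, take $x=x_\eta$, so that $w^{|P|}\ge\kappa\mu_P$. Using the definition of $\bar\rho_t$, Lemma~\ref{lem:signal}, $K_\psi\ge\psi$ and Eq.~(\ref{eq:purity}), we find
\begin{equation}
\E\,\E_q(\ell_{\bar\rho_t}-1)^2\ge\kappa\sum_P\mu_P\,\E|\tr P^\dagger\bar\rho_t|^2
=\frac\kappa D\,\E\,\tr\,H_\psi\bar\rho_t\ge\frac\kappa D\big(F_t^2-o(1)\big).
\end{equation}
Since $\kappa/D=D/n_0$, it follows that, uniformly in $t$,
\begin{equation}\label{eq:increment}
I_{t+1}-I_t\le\frac{D}{2n_0}\big(1-F_t^2+o(1)\big).
\end{equation}

The functions $\lambda\mapsto F_{\lfloor\lambda n_0\rfloor}$ are bounded and nondecreasing. By Helly's theorem, every subsequence has a further subsequence converging pointwise to a nondecreasing function $f$. Proposition~\ref{prop:spectral} implies $f\ge f_0$. Sum Eq.~(\ref{eq:increment}) over $t<\lfloor\lambda_1n_0\rfloor$, where $\lambda_1>1$, and apply Eq.~(\ref{eq:rd}). In the limit,
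\begin{equation}
\ln\lambda_1\le\ln\frac1{1-f(\lambda_1)}\le\frac12\int_0^{\lambda_1}(1-f^2)\,d\lambda .
\end{equation}
On the other hand, direct integration gives
\begin{equation}
\frac12\int_0^{\lambda_1}(1-f_0^2)\,d\lambda=\ln\lambda_1+\frac1{2\lambda_1}.
\end{equation}
Hence $\int_0^{\lambda_1}(f^2-f_0^2)\,d\lambda\le1/\lambda_1$. The integrand is nonnegative, so letting $\lambda_1\to\infty$ forces $f=f_0$ almost everywhere. Because $f$ is monotone and $f_0$ is continuous, they agree everywhere. Every subsequential limit is therefore $f_0$, and monotonicity in $n$ gives Eq.~(\ref{eq:curve}).
\end{proof}

In terms of the fiber length, the result reads
\begin{equation}\label{eq:FL}
F_{av}(L)=\max\left\{0,\ 1-\frac1n\left[\frac{d^2}{1+(d-1)e^{-\Lambda L}}\right]^N\right\}+o(1).
\end{equation}
The curve has the form of the spiked-matrix transition of Refs.~\cite{BBP,Peche}. With fewer than $n_0$ copies, no processing of the SIC data gives a nonvanishing fidelity. Above the threshold, fidelity $F$ costs $(1+o(1))n_0/(1-F)$ copies.

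Equation~(\ref{eq:needed}) shows that every single-copy scheme needs asymptotically at least a fraction $F$ of this number. At $F=0.99$, for instance, feedback and entangled measurements of the surviving photons can together save at most $1\%$ of the copies.

\section{Tomography with fibers of arbitrary length}\label{sec:long}

\subsection{Optimal number of copies}

For $\eta<\eta_c$, the observables that carry most of the signal are fewer than the parameters of the state. The cost is then set by the weaker correlations of order $x_cN$. Define
\begin{equation}\label{eq:E}
E(\eta)=2\ln d-\max_{x_c\le x\le1}\varphi(x)=
\begin{cases}
\ln\dfrac{d^2}{1+(d-1)\eta},&\eta\ge\eta_c,\\[3mm]
\ln d+x_c\ln\dfrac{d+1}{\eta},&\eta\le\eta_c .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:rate}
Fix $0<\eta<1$ and $\epsilon>0$. If $n\ge e^{(E(\eta)+\epsilon)N}$, then $F_{\rm SIC}(n)\to1$. If $n\le e^{(E(\eta)-\epsilon)N}$, then $F_{av}\to0$ for every separable scheme, including adaptive ones.
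\end{theorem}

\begin{proof}
For the first statement, choose $x\in(x_c,1-1/d)$ close to $\max\{x_c,x_\eta\}$ and take $\gamma$ small. Equation~(\ref{eq:nx}) gives $n_x\le e^{(E+\epsilon/2)N}$. For any fixed $\lambda>1$, we can therefore apply Proposition~\ref{prop:spectral} to the first $\lceil\lambda n_x\rceil$ copies. This gives $\liminf F_{\rm SIC}(n)\ge1-1/\lambda$, and $\lambda$ is arbitrary.

For the second statement, it suffices by Eq.~(\ref{eq:rd}) to prove $I=o(D)$. We reveal the low-order correlations to the observer and bound the information that remains. Refining a POVM cannot decrease information, so we may assume that all outcomes have the rank-one product form of Eq.~(\ref{eq:A}). The projectors are now arbitrary, and $q$ may depend on the past.

By continuity, choose $z\in(0,x_c)$ such that
\begin{equation}\label{eq:z}
\max_{x\ge z}\varphi(x)\le2\ln d-E+\epsilon/2 .
\end{equation}
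Let $A_y^>$ be the part of $A_y$ with $|T|>zN$. Call $\psi$ \emph{regular} if, for every set $S$ and all projectors $\pi_i$,
\begin{equation}\label{eq:regular}
|\ell_\psi(y)-1|\le N^4\frac{\|A_y\|_2}{D}+e^{-N^2},\qquad
|\tr\,\psi A_y^>|\le N^4\frac{\|A_y^>\|_2}{D}+e^{-N^2}.
\end{equation}
The two norms depend only on $S$. A net of precision $e^{-2N^2}$ for each projector contains $e^{O(N^3)}$ outcomes. Moving to the nearest point of the net changes $A_y$ and $A_y^>$ by at most $e^{-2N^2+O(N)}$ in norm. Thus Eq.~(\ref{eq:haar}) and a union bound show that $\psi$ is regular with probability at least $1-e^{-cN^4}$. Because Eq.~(\ref{eq:regular}) covers all product outcomes at once, it applies to adaptively chosen measurements.

Expand $\psi$ in a Hermitian orthonormal basis of the operators of weights $1\le k\le zN$. Let $U$ record these coefficients to precision $e^{-2N^2}$, together with one bit indicating whether $\psi$ is regular. Its entropy is at most $CN^2e^{Nh(z)}=o(D)$. Let $\rho_U$ be the Hermitian matrix of trace one formed from $\I/D$ and the recorded coefficients. It need not be positive, but it satisfies
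\begin{equation}\label{eq:round}
|\ell_\psi(y)-\ell_{\rho_U}(y)-\tr\,\psi A_y^>|\le e^{-N^2}.
\end{equation}

By the chain rule,
\begin{equation}
I\le o(D)+\sum_{t=1}^nI(\psi;y_t\,|\,U,y_1,\dots,y_{t-1}).
\end{equation}
Each term is at most the mean relative entropy of the true outcome distribution with respect to any reference distribution determined by $U$ and the past. The set $S$ is independent of $\psi$ and the past, so we choose the reference separately for each $S$.

Suppose first that $\psi$ is regular and $|S|\le N-\sqrt N$. Then $\|A_y^>\|_2/D\le\|A_y\|_2/D\le d^{-\sqrt N/2}$. Equations~(\ref{eq:regular}) and (\ref{eq:round}) give $\ell_{\rho_U}=1+o(1)$ uniformly. Hence $q(y|S)\ell_{\rho_U}(y)$ is a probability distribution, and we use it as the reference. The relative entropy is bounded by the $\chi^2$ divergence, which is at most
\begin{equation}
2\max_y(\ell_\psi-\ell_{\rho_U})^2\le\frac{CN^8}{D}\sum_{T\subseteq S,\ |T|>zN}(d-1)^{|T|}+Ce^{-2N^2}.
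\end{equation}
By Eq.~(\ref{eq:z}), the mean of the sum over $T$, taken with respect to $S$, is
\begin{equation}
\sum_{k>zN}m_kw^k\le(N+1)D^2e^{-(E-\epsilon/2)N}.
\end{equation}
Over all $n$ copies, this case contributes at most $CN^9De^{-\epsilon N/2}+o(1)=o(D)$.

In the remaining cases we use $q(y|S)$ as the reference. Since $\ell_\psi\le D$, the relative entropy is at most $\ln D$. These cases have total probability at most $\eta^Ne^{o(N)}+e^{-cN^4}$. Evaluating $\varphi$ at $1-1/d$ in Eq.~(\ref{eq:E}) gives $E\le\ln d-(1-1/d)\ln\eta\le\ln(d/\eta)$. Their contribution is therefore at most $De^{-\epsilon N+o(N)}=o(D)$. Altogether $I=o(D)$, as required.
\end{proof}

For $\eta<\eta_c$ we have $\varphi(x_c)<\varphi(x_\eta)$, so $e^{NE(\eta)}$ is exponentially larger than $n_0$. The critical transmittance in Theorem~\ref{thm:curve} therefore cannot be lowered.

\subsection{Application: maximal distance of tomography}

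Suppose the source can supply $n=De^{bN}$ copies, with $b>0$. By Theorem~\ref{thm:rate}, the limiting fidelity equals one for $L<L_*$ and zero for $L>L_*$, where
\begin{equation}
\Lambda L_*=
\begin{cases}
\ln\dfrac{d-1}{de^{-b}-1},&b\le b_c,\\[3mm]
\dfrac b{x_c}-\ln(d+1),&b\ge b_c,
\end{cases}
\qquad b_c=\ln\frac{d}{1+(d-1)\eta_c}.
\end{equation}
No separable scheme reaches farther. With full coincidences only, Eq.~(\ref{eq:needed}) restricts the distance to $\Lambda L\le b$. For large $b$, the ratio of the two distances tends to $1/x_c$, which is about $5.28$ for qubits and $3.92$ for qutrits.

The following table evaluates the formulas for qubits at $\alpha=0.2$ dB/km. Each entry is the asymptotic factor by which one additional photon multiplies the required number of copies.
\begin{center}
\begin{tabular}{lccc}
\hline\hline
Arm length $L$ & \ 25 km\ & \ 50 km\ & \ 100 km\ \\
\hline
Full coincidences, lower bound $2/\eta$ & 6.32 & 20 & 200\\
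Optimal separable scheme, $e^{E(\eta)}$ & 3.04 & 3.81 & 5.89\\
\hline\hline
\end{tabular}
\end{center}

The average over states is essential. The phase of a Greenberger--Horne--Zeilinger state disappears when any photon is lost, so estimating it takes at least of order $\eta^{-N}$ copies. If the sender can apply a known Haar-random unitary before transmission, however, the achievability results hold for every pure input state.

\section{Conclusions and outlook}

We have obtained an analytic counterpart, for many photons, of the fidelity curves simulated in Ref.~\cite{CS}. Above the critical transmittance, Eq.~(\ref{eq:FL}) gives the exact optimum for SIC data, and the associated number of copies is within a factor $F$ of the limit for all single-copy schemes. At every transmittance, Eq.~(\ref{eq:E}) gives the optimal exponential rate for separable measurements. Both are attained with fixed local detectors and one eigenvector computation.

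Several questions remain. Theorems~\ref{thm:curve} and~\ref{thm:rate} are asymptotic, and we have not determined how many photons are needed for them to be numerically accurate. For short fibers, we do not know whether another single-copy scheme can close part of the gap between $n_0/(1-F)$ and the lower bound $n_0F/(1-F)$. For long fibers, the subexponential factors and the optimal rate with entangled measurements are open. Dark counts and multiphoton emission should also be included, since they make the set of arriving photons uncertain.

\appendix
\section{Proof of Lemma~\ref{lem:signal}}

Write $QPQ^\dagger=\chi(Q,P)P$. Orthogonality of these characters shows that the linear map $\mathcal H(X)=D\sum_P\mu_P\tr(P^\dagger X)P$ can be written as
\begin{equation}
\mathcal H(X)=\sum_Q\theta_QQXQ^\dagger,\qquad \theta_Q=\sum_P\mu_P\overline{\chi(Q,P)} .
\end{equation}
It also gives $\sum_Q\theta_Q=D^2\mu_\I=0$ and $\sum_Q|\theta_Q|^2=D^2\sum_P\mu_P^2\le De^{-cN}$, by Eq.~(\ref{eq:mu}). If $\mu$ is replaced by the product distribution $\beta$, each nonidentity factor of $Q$ contributes $1-x-x/(d^2-1)=\theta$. Hence $|\theta_Q-\theta^{|Q|}|\le e^{-cN}$.

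Define $r_Q=\theta_Q-\theta^{|Q|}\mathbf 1\{|Q|\le\sqrt N\}$ and $\mathcal R(X)=\sum_Qr_QQXQ^\dagger$. Then $H_\psi-K_\psi=\mathcal R(\psi)$, and
\begin{equation}\label{eq:r}
\max_Q|r_Q|\le\theta^{\sqrt N}+e^{-cN},\qquad
\sum_Q|r_Q|^2\le2De^{-cN}+2m_*,\qquad
\Big|\sum_Qr_Q\Big|\le m_* .
\end{equation}

Let $g,g'$ be independent standard complex Gaussian vectors. The vectors $g_\pm=(g\pm g')/\sqrt2$ are also independent and standard, and $gg^\dagger-g'g'^\dagger=g_+g_-^\dagger+g_-g_+^\dagger$. Using the independence of $\|g\|$ and $g/\|g\|$, and then Jensen's inequality in $g'$, we get
\begin{equation}\label{eq:decouple}
\E\|\mathcal R(\psi)\|=\frac{\E\|\mathcal R(gg^\dagger)\|}{D}
\le\frac{m_*}{D}+2\,\E\Big\|\sum_{ij}(g_+)_i\overline{(g_-)_j}\,C_{ij}\Big\|,\qquad
C_{ij}=\frac{\mathcal R(\ket i\!\bra j)}{D}.
\end{equation}

The matrix Gaussian series inequality \cite[Theorem~4.1.1]{Tropp} states that, for $d_1\times d_2$ matrices $G_i$ and independent standard Gaussian variables $g_i$,
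\begin{equation}
\E\Big\|\sum_ig_iG_i\Big\|\le C\sqrt{\ln(d_1+d_2)}\,
\max\Big\{\Big\|\sum_i\ket i\otimes G_i\Big\|,\ \Big\|\sum_i\bra i\otimes G_i\Big\|\Big\}.
\end{equation}
The complex case follows by separating real and imaginary parts. Following Ref.~\cite{HP}, we apply it twice, first to $g_+$ and then to $g_-$. The last expectation in Eq.~(\ref{eq:decouple}) is then at most $CN$ times the largest of the four norms
\begin{equation}
\Big\|\sum_{ij}C_{ij}^\dagger C_{ij}\Big\|^{1/2},\quad
\Big\|\sum_{ij}C_{ij}C_{ij}^\dagger\Big\|^{1/2},\quad
\Big\|\sum_{ij}\ket i\!\bra j\otimes C_{ij}\Big\|,\quad
\Big\|\sum_{ij}\ket j\!\bra i\otimes C_{ij}\Big\| .
\end{equation}

Since $\tr Q^\dagger Q'=D\delta_{QQ'}$, the first two sums both equal $D^{-1}\sum_Q|r_Q|^2\,\I$. They are exponentially small by Eq.~(\ref{eq:r}). The third matrix is diagonal in the generalized Bell basis, with eigenvalues $r_Q$.

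In the fourth matrix, the terms defining $K_\psi$ contribute at most $m_*/D$ in norm, and $\mathcal H$ contributes $\sum_P\mu_PP^\dagger\otimes P$. By Eq.~(\ref{eq:mu}), the latter is within $e^{-cN}$ of
\begin{equation}
\sum_P\beta_PP^\dagger\otimes P=\Big[(1-x)\I+\frac{x}{d^2-1}\,(d\,\mathrm{SWAP}-\I)\Big]^{\otimes N}.
\end{equation}
The operator in brackets has eigenvalues $1-x+x/(d+1)$ and $1-x-x/(d-1)$. Both lie in $(0,1)$ because $0<x<1-1/d$, so the fourth norm is exponentially small as well. Altogether,
\begin{equation}
\E\|H_\psi-K_\psi\|\le CN\big(\theta^{\sqrt N}+e^{-cN}\big)\to0 .
\end{equation}

For the second claim, let $G$ be the Gram matrix of the $m_*$ vectors $Q\ket\psi$ with $|Q|\le\sqrt N$. Equation~(\ref{eq:haar}) gives $\E\|G-\I\|_2^2\le m_*^2/D\to0$. For $0\le s\le1-\theta$,
\begin{equation}
K_\psi-s\psi\le(1-s)\sum_{|Q|\le\sqrt N}Q\psi Q^\dagger .
\end{equation}
The sum on the right has norm $\|G\|$, which tends to one in probability. \hfill$\square$

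\begin{thebibliography}{99}
\bibitem{Pirandola} S. Pirandola \emph{et al.}, Advances in quantum cryptography, Adv. Opt. Photon. \textbf{12}, 1012 (2020).
\bibitem{CS} A. Czerwinski and J. Szlachetka, Efficiency of photonic state tomography affected by fiber attenuation, arXiv:2202.08802 (2022).
\bibitem{WL} B. P. Williams and P. Lougovski, Quantum state estimation when qubits are lost: A no-data-left-behind approach, arXiv:1610.03714 (2016).
\bibitem{Bogdanov} Yu. I. Bogdanov, B. I. Bantysh, N. A. Bogdanova, and V. F. Lukichev, Tomography of multi-photon polarization states in conditions of non-unit quantum efficiency of detectors, arXiv:1711.02964 (2017).
\bibitem{Grewal} S. Grewal, M. Gupta, W. He, A. Sen, and M. Singhal, Nearly time-optimal pure state tomography with Pauli measurements, arXiv:2601.04444 (2026).
\bibitem{Guta} M. Gu\c{t}\u{a}, J. Kahn, R. Kueng, and J. A. Tropp, Fast state tomography with optimal error bounds, J. Phys. A \textbf{53}, 204001 (2020).
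\bibitem{Qin} Z. Qin, A unified framework for sample complexity of structured quantum state tomography under noisy observations, arXiv:2608.05526 (2026).
\bibitem{Liu} G. Liu, C. Qin, Z. Xu, X. Ma, and Z.-W. Liu, Can scrambling protect quantum state distinguishability under noise?, arXiv:2606.02122 (2026).
\bibitem{CaoBai} Y. Cao and G. Bai, Sharp transitions of copy complexity in local certification of typical pure states, arXiv:2611.34742 (2026).
\bibitem{Renes} J. M. Renes, R. Blume-Kohout, A. J. Scott, and C. M. Caves, Symmetric informationally complete quantum measurements, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{LW} N. Linden and W. K. Wootters, The parts determine the whole in a generic pure quantum state, Phys. Rev. Lett. \textbf{89}, 277906 (2002).
\bibitem{GL} R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound, Bernoulli \textbf{1}, 59 (1995).
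\bibitem{GM} R. D. Gill and S. Massar, State estimation for large ensembles, Phys. Rev. A \textbf{61}, 042312 (2000).
\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, arXiv:2201.05142.
\bibitem{BCSvH} A. S. Bandeira, G. Cipolloni, D. Schr\"oder, and R. van Handel, Matrix concentration inequalities and free probability II. Two-sided bounds and applications, arXiv:2406.11453.
\bibitem{Lehner} F. Lehner, Computing norms of free operators with matrix coefficients, Amer. J. Math. \textbf{121}, 453 (1999).
\bibitem{DM} Y. Deshpande and A. Montanari, Information-theoretically optimal sparse PCA, in \emph{Proc. IEEE International Symposium on Information Theory} (2014).
\bibitem{BBP} J. Baik, G. Ben Arous, and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. \textbf{33}, 1643 (2005).
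\bibitem{Peche} S. P\'ech\'e, The largest eigenvalue of small rank perturbations of Hermitian random matrices, Probab. Theory Relat. Fields \textbf{134}, 127 (2006).
\bibitem{Tropp} J. A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. \textbf{8}, 1 (2015).
\bibitem{HP} U. Haagerup and G. Pisier, Bounded linear operators between $C^*$-algebras, Duke Math. J. \textbf{71}, 889 (1993).
\end{thebibliography}

\end{document}
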